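\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{Lem}{Lemma}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{rmk}{Remark}
\newtheorem{Ex}{Example}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Jr}{{\mathcal J}(r\cdot{\mathfrak a})}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A Short Proof of Howald's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Howald's formula for the multiplier ideals of a monomial ideal
directly from their definition, on an arbitrary log resolution. Both
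inclusions come from one lemma, whose content is that a wedge product of
logarithmic differentials has at most a simple pole.
\end{abstract}

\maketitle

\section*{Introduction}

Howald \cite{Howald} showed that the multiplier ideals of a monomial ideal
can be read off from its Newton polygon. His proof goes through a log
resolution adapted to the torus action. The purpose of this note is to show
that any log resolution will do, and that the argument becomes simpler when
we do not try to describe the resolution at all.

First we recall the objects involved. Let $X={\mathbb A}^n$ over $\C$, and
let $\fa\subset\C[x_1,\dots,x_n]$ be a nonzero ideal. A {\bf log resolution}
of $\fa$ is a proper birational morphism $f\colon Y\to X$ from a smooth
variety such that $\fa\cO_Y=\cO_Y(-E)$ for an effective divisor $E$ whose
support, together with the exceptional locus, is a normal crossing divisor.

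\begin{Def}\label{D:mult}
Fix a log resolution $f$, and let $K_{Y/X}$ be the divisor of the form
$f^*(dx_1\wedge\dots\wedge dx_n)$. For $r>0$, the {\bf multiplier ideal} is
\[ \Jr=f_*\cO_Y(K_{Y/X}-\floor{rE}). \]
As $K_{Y/X}$ is exceptional, this is an ideal of $\cO_X$, and we treat it as
an ideal of polynomials.
\end{Def}

\begin{Def}
The {\bf Newton polygon} of a finite nonempty set $A\subset\N^n$ is
$P=\conv(A)+\R_{\ge0}^n$. If $\fa=(x^\alpha:\alpha\in A)$, then $P$ is the
convex hull of the exponents of all monomials in $\fa$, and is also called
the Newton polygon of $\fa$.
\end{Def}

\begin{notation}
We take $0\in\N$ and put $\one=(1,\dots,1)$. Vectors are rounded down
coordinatewise. For any functions $y_1,\dots,y_n$ we abbreviate
$y^\lambda=\prod y_i^{\lambda_i}$ and $dy=dy_1\wedge\dots\wedge dy_n$.
For $v\in\N^n$ we set
\[ m_P(v)=\min_{\mu\in P}v\cdot\mu=\min_{\alpha\in A}v\cdot\alpha. \]
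The interior of $rP$ in $\R^n$ is denoted $\Int(rP)$.
\end{notation}

\begin{Main}[Howald]
Let $\fa$ be a nonzero monomial ideal with Newton polygon $P$, and let
$r>0$. Then $\Jr$ is a monomial ideal, and for $\lambda\in\N^n$,
\[ x^\lambda\in\Jr \iff \lambda+\one\in\Int(rP). \]
\end{Main}

\begin{rmk}
The proof allows $r$ to be real. It does not assume that $\Jr$ is
independent of $f$; for monomial ideals, this comes out as a consequence.
\end{rmk}

\begin{rmk}
All we need from convex geometry is that, for any Newton polygon $P$,
\begin{equation}\label{E:int}
\mu\in\Int(rP)\iff v\cdot\mu>r\,m_P(v)\ \text{ for every nonzero }v\in\N^n.
\end{equation}
Indeed, a nonzero linear function cannot attain its minimum on $rP$ at an
interior point. Conversely, $P$ is a rational polyhedron, and its inward
normals are nonnegative because $P+\R_{\ge0}^n=P$. So $rP$ is cut out by
finitely many inequalities $v\cdot\mu\ge r\,m_P(v)$ with $0\ne v\in\N^n$,
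and a point satisfying them strictly is interior.
\end{rmk}

\begin{Ex}
For $\fa=(x_1^2,x_2^5)$, the theorem says that $1\in\Jr$ exactly when
$r<7/10$. To see where this number comes from, substitute $x_1=t^5s_1$ and
$x_2=t^2s_2$. Along $t=0$, the ideal then vanishes to order $10$ and the
form $dx_1\wedge dx_2$ to order $6$, and the condition on $r$ is $6+1>10r$.
Inequalities of this shape are what we shall prove.
\end{Ex}

Several proofs of the theorem are known. The toric proofs (\cite{Howald},
\cite{Blickle}; see also \cite[Theorem 9.3.27]{Lazarsfeld}) rest on the
existence of toric log resolutions, the independence of $\Jr$ from the
resolution, the formula for a toric canonical divisor, and the description
of the integral closure of $\fa$. The analytic proof of McNeal and Zeytuncu
\cite{MZ} combines a convergence estimate, a divergence estimate and an
orthogonality argument. Like its extensions \cite{Guenancia}, \cite{Seo}, it
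reaches Definition~\ref{D:mult} through the comparison of analytic and
algebraic multiplier ideals. Jow and Miller \cite{JowMiller} deduce the
theorem from a summation formula, which they prove using local vanishing.

Closest to ours are the valuative proofs of H\"ubl and Swanson
\cite[Theorem 4.1]{HS} and of Jonsson and Musta\c{t}\u{a}
\cite[Section 8]{JM}, and we share their plan of comparing an arbitrary
valuation with a monomial one. They start from a description of the ideal in
terms of all valuations, whose agreement with Definition~\ref{D:mult} is a
separate theorem. H\"ubl and Swanson then control Jacobian ideals by two
inductions on blowups, while Jonsson and Musta\c{t}\u{a} use retractions of
the space of valuations.

The tools used below are classical. The calculation with $dy_i/y_i$ is the
usual way to bound discrepancies over a normal crossing divisor, and the
substitution $x_i=t^{v_i}s_i$ is a form of the usual weighted blowup test
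(see \cite[Sections 3 and 8]{Kollar}, and \cite[Section 4]{MZ} for the use
of general $s_i$ to prevent cancellation). That differential forms account
for the shift by $\one$ is visible in \cite[Theorem 2]{Blickle}. Our
contribution is the arrangement: the easy inclusion, stated for arbitrary
functions $y_i$ rather than coordinates, also yields the opposite inclusion
and the fact that $\Jr$ is monomial. None of the results listed in the
previous two paragraphs is used. Apart from \eqref{E:int} and local
calculus, we need only the valuative criterion of properness.

\section*{Proof of the Theorem}

The ideal $\fa$ is monomial in two ways: in the coordinates of $X$, and in
suitable local coordinates on $Y$. We will prove one lemma about monomials
and apply it once to each set of coordinates.

\begin{Def}
Let $\varphi\colon Z\to X$ be a dominant morphism from a smooth variety of
any dimension, and let $D$ be a prime divisor on $Z$. A polynomial $g$ is
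{\bf admissible along $D$} if
\begin{equation}\label{E:adm}
\ord_D\varphi^*(g\,dx)+1>r\ord_D(\fa\cO_Z).
\end{equation}
Here the order of a form is the least order of its coefficients in local
coordinates, and the order of an ideal is the least order of its generators.
Both can be computed in an analytic neighborhood of any smooth point of $D$.
\end{Def}

For an integer $k$ and a real number $c$, the conditions $k\ge\floor{c}$ and
$k+1>c$ are equivalent. Definition~\ref{D:mult} therefore says that
\begin{equation}\label{E:def}
\begin{aligned}
g\in\Jr&\iff f^*(g\,dx)\text{ vanishes along }\floor{rE}\\
&\iff g\text{ is admissible along every prime divisor of }Y,
\end{aligned}
\end{equation}
where vanishing is counted with multiplicity.

\begin{Lem}
With $Z$ and $D$ as above, let $y_1,\dots,y_n$ be nonzero germs of
holomorphic functions at a smooth point $p$ of $D$. Suppose that near $p$
\[ \fa\cO_Z=(y^\beta:\beta\in B)\qquad\text{and}\qquad
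   \varphi^*(g\,dx)=h\,y^\lambda\,dy, \]
where $B\subset\N^n$ is a finite set with Newton polygon $Q$, the function
$h$ is holomorphic, and $\lambda\in\N^n$. If $\lambda+\one\in\Int(rQ)$, then
$g$ is admissible along $D$.
\end{Lem}

\begin{proof}
Put $w_i=\ord_D y_i\ge0$, so that $\ord_D(\fa\cO_Z)=m_Q(w)$. If $w=0$, the
right side of \eqref{E:adm} is $0$ and the left side is at least $1$.
Suppose $w\ne0$. At a general point of $D$ near $p$, write $y_i=t^{w_i}u_i$,
where $t$ is an equation of $D$ and the $u_i$ are units. Then
\[ \varphi^*(g\,dx)=h\,y^{\lambda+\one}\bigwedge_{i=1}^n
   \Bigl(w_i\frac{dt}{t}+\frac{du_i}{u_i}\Bigr). \]
Since $dt\wedge dt=0$, the wedge product has at most a simple pole along
$D$. So the left side of \eqref{E:adm} is at least $w\cdot(\lambda+\one)$,
which exceeds $r\,m_Q(w)$ by \eqref{E:int}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $\lambda+\one\in\Int(rP)$, the Lemma with $y_i=f^*x_i$ and $Q=P$ shows
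that $x^\lambda$ is admissible along every prime divisor of $Y$. By
\eqref{E:def}, $x^\lambda\in\Jr$.

Now let $g=\sum c_\lambda x^\lambda$ be any nonzero element of $\Jr$. Given
a nonzero $v\in\N^n$, take
\[ Z={\mathbb A}^1\times(\C^*)^n,\qquad
   \varphi(t,s)=(t^{v_1}s_1,\dots,t^{v_n}s_n),\qquad D=\{t=0\}. \]
As $\varphi$ is dominant and $f$ is birational, $\psi=f^{-1}\circ\varphi$ is
a dominant rational map from $Z$ to $Y$. As $f$ is proper and $\cO_{Z,D}$ is
a discrete valuation ring, the valuative criterion
\cite[Theorem II.4.7]{Hartshorne} shows that $\psi$ is defined at the
generic point of $D$, hence near some closed point $p\in D$.

Choose holomorphic coordinates $z_1,\dots,z_n$ at $\psi(p)$ in which $E$ has
equation $z^e$, with $e\in\N^n$. By \eqref{E:def}, near $\psi(p)$ we have
\[ \fa\cO_Y=(z^e)\qquad\text{and}\qquad f^*(g\,dx)=h\,z^{\floor{re}}\,dz \]
with $h$ holomorphic. Pull these equations back by $\psi$. The germs
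$y_i=\psi^*z_i$ are nonzero, because the dominant map $\psi$ is a submersion
on a dense open set. Each coordinate of $\floor{re}+\one$ exceeds the
corresponding coordinate of $re$. So the Lemma applies with $B=\{e\}$ and
exponent $\floor{re}$, and $g$ is admissible along $D$.

It remains to write out what this means. We have
$\ord_D(\fa\cO_Z)=m_P(v)$ and
\[ \varphi^*(g\,dx)=
   \Bigl(\sum_\lambda c_\lambda\,t^{v\cdot(\lambda+\one)}s^{\lambda+\one}\Bigr)
   \bigwedge_{i=1}^n\Bigl(v_i\frac{dt}{t}+\frac{ds_i}{s_i}\Bigr). \]
Nothing cancels in the sum, since the monomials $s^{\lambda+\one}$ are
distinct. The wedge product has a pole of order exactly one, since $v\ne0$.
Thus \eqref{E:adm} reads
\[ \min_{c_\lambda\ne0}\,v\cdot(\lambda+\one)>r\,m_P(v). \]
As $v$ was arbitrary, \eqref{E:int} gives $\lambda+\one\in\Int(rP)$ for
every monomial $x^\lambda$ occurring in $g$. Together with the first
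paragraph, this shows that $\Jr$ is the linear span of the $x^\lambda$ with
$\lambda+\one\in\Int(rP)$, which proves both assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Blickle}
M. Blickle, \emph{Multiplier ideals and modules on toric varieties},
Math. Z. \textbf{248} (2004), 113--121.

\bibitem{Guenancia}
H. Guenancia, \emph{Toric plurisubharmonic functions and analytic adjoint
ideal sheaves}, Math. Z. \textbf{271} (2012); arXiv:1011.3162.

\bibitem{Hartshorne}
R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52,
Springer, 1977.

\bibitem{Howald}
J. A. Howald, \emph{Multiplier ideals of monomial ideals},
Trans. Amer. Math. Soc. \textbf{353} (2001), 2665--2671.

\bibitem{HS}
R. H\"ubl and I. Swanson, \emph{Adjoints of ideals},
Michigan Math. J. \textbf{57} (2008); arXiv:math/0701071.

\bibitem{JM}
M. Jonsson and M. Musta\c{t}\u{a}, \emph{Valuations and asymptotic
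invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012);
arXiv:1011.3699.

\bibitem{JowMiller}
S.-Y. Jow and E. Miller, \emph{Multiplier ideals of sums via cellular
resolutions}, Math. Res. Lett. \textbf{15} (2008); arXiv:math/0703299.

\bibitem{Kollar}
J. Koll\'ar, \emph{Singularities of pairs}, Algebraic Geometry (Santa Cruz,
1995), Proc. Sympos. Pure Math. 62, Part 1, Amer. Math. Soc., 1997;
arXiv:alg-geom/9601026.

\bibitem{Lazarsfeld}
R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem{MZ}
J. D. McNeal and Y. E. Zeytuncu, \emph{Multiplier ideals and integral
closure of monomial ideals: an analytic approach},
Proc. Amer. Math. Soc. \textbf{140} (2012); arXiv:1001.4983.

\bibitem{Seo}
H. Seo, \emph{Analytic multiplier ideals of toric plurisubharmonic functions
on a toric complex space}, preprint (2026), arXiv:2610.08741.

\end{thebibliography}

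\end{document}
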